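# The continuous diameter of a planar network in truly subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuous diameter of a network is the largest distance between two of its points, where points inside edges count. We compute it exactly in time $n^{9/5+o(1)}$ for every planar network with $n$ edges and nonnegative real lengths. No truly subquadratic algorithm was known. The same bound holds for the mean distance, and it persists after adding a constant number of shortcuts, which may cross the network. The results follow from a subquadratic representation of the four endpoint distances of all pairs of edges.

## 1. Introduction

A *network* is a connected undirected graph with edge lengths $\ell(e)\ge 0$, viewed as a metric space in which each edge is a segment. Its *continuous diameter* is $\max d(p,q)$ over all points $p,q$. Its *mean distance* is the average of $d(p,q)$ with respect to length.

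De Carufel, Grimm, Maheshwari and Smid [1] studied how to reduce the continuous diameter of paths and cycles by adding shortcuts. Later work treated trees [2], the circle [3] and plane networks [4, 5]. On general planar networks, even evaluating this objective has taken quadratic time.

### Previous results

- Chen and Garfinkel [6] showed in 1982 how to compute the continuous diameter by inspecting all pairs of edges. For planar networks this takes $O(n^2)$ time. The same bound holds for the mean distance [7].
- Cabello, Garijo, Kalb, Klute, Parada and Silveira [8] solved both problems in near-linear time for bounded treewidth, and in $O(nF\log n)$ time for planar networks with $F$ faces. The latter gives no improvement when $F=\Theta(n)$.
- For general sparse networks, time $O(n^{2-\varepsilon})$ would refute the Strong Exponential Time Hypothesis [8, 9].
- For the *vertex* diameter of planar graphs, Cabello [10] broke the quadratic barrier using Voronoi diagrams. Gawrychowski, Kaplan, Mozes, Sharir and Weimann [11] obtained $\tilde O(n^{5/3})$, and Zheng and Prigan [12] recently obtained $\tilde O(n^{3/2})$.

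The vertex algorithms handle one source at a time. In the continuous problem the source moves along an edge, and its Voronoi diagram keeps changing. Cabello et al. [8] leave the planar case open for this reason, writing that "the current technology for planar graphs does not seem ready for this."

### New results

We work on a real RAM. Our algorithms are randomized, and with high probability they give exact answers within the stated time.

**Theorem 1.** For a planar network with $n$ edges, each of the following can be computed in time $n^{9/5+o(1)}$:

- (a) the continuous diameter, with a pair of points attaining it;
- (b) the mean distance;
- (c) for a given $D$, the measure of the set of point pairs at distance at most $D$.

The same holds after adding any constant number of shortcuts, of arbitrary nonnegative lengths, between arbitrary points of the network.

As in [1], a shortcut meets the network only at its ends, and its points belong to the augmented network. So the augmented network need not be planar.

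Theorem 1 follows from a structural result. A *block* is a pair $(A,B)$ of edge sets, with an orientation of each edge and numbers $\alpha_{ij}(e),\beta_{ij}(f)$, such that
$$d(a_i,b_j)=\alpha_{ij}(e)+\beta_{ij}(f)\qquad\text{for all } e=a_0a_1\in A,\ f=b_0b_1\in B,\ i,j\in\{0,1\}.$$
Its *size* is $|A|+|B|$.

**Theorem 2.** For a simple planar network with edge set $E$, $|E|=n$, one can compute in time $n^{9/5+o(1)}$ blocks of total size $n^{9/5+o(1)}$ whose products $A\times B$ partition $E\times E$.

### Outline

We never move a source. Instead we overlay the Voronoi diagrams of the two ends of an edge. Two diagrams with $N$ sites have $N^2$ pairs of cells, and examining them all would cancel the gain from using Voronoi diagrams. We therefore treat a pair $(e,f)$ in one of two ways.

1. If the paths from both ends of $e$ to one end of $f$ enter a small region around $f$ at the same vertex, the overlay around $f$ reduces to merging sorted lists.
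2. Otherwise we compute the overlay in a larger region around $e$. There $e$ lies on one of a few *ladders*, along which the difference between the distances to the ends of $f$ behaves monotonically (Lemma 5). This lets us find the relevant part of the overlay from small auxiliary Voronoi diagrams (Lemma 6).

This case distinction and the enumeration in Lemma 6 are the main new ideas. Voronoi diagrams on the pieces of a division come from [10]. The use of range searching for graph distances follows [13, 8].

## 2. Preliminaries

The notation $\tilde O$ hides powers of $\log n$, and $n$ is assumed large. For Theorem 1, subdivide edges to make the graph $G$ simple. Fix a plane embedding. Replace each vertex of degree above 3 by a path of zero-length edges, so that all degrees are at most 3. This preserves the metric space, and the new edges can be deleted from the final blocks.

We use range trees in their standard form. For $m$ points in a fixed dimension, one builds in time $\tilde O(m)$ a family of *canonical sets* of total size $\tilde O(m)$. The points in any axis-parallel box form a disjoint union of $\tilde O(1)$ canonical sets, which can be found in time $\tilde O(1)$.

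### Breaking ties

Replace $\ell(e)$ by $\ell(e)+\epsilon\rho(e)$, where $\epsilon$ is a positive infinitesimal and the $\rho(e)$ are independent and uniform in $\{1,\dots,n^c\}$, for a large constant $c$. The algorithm for Theorem 2 only adds, subtracts and compares lengths. It can therefore use these symbolic values and set $\epsilon=0$ at the end. With high probability:

**(U)** For all vertices $a,a',b,b'$, not necessarily distinct, all minimum-length pairs of paths matching $b,b'$ to $a,a'$, in either order, use the same multiset of edges.

This is the isolation argument of [14]. Fix the four vertices, an edge $h$, and $\rho$ on the other edges. Among pairs of minimum original length, those using $h$ exactly $j\in\{0,1,2\}$ times have minimum $\rho$-length $c_j+j\rho(h)$. At most three values of $\rho(h)$ give a tie between different $j$. A union bound proves (U).

Taking $b'=a'=a$ shows that shortest paths are unique. Write $\pi(u,p)$ for the shortest path from $u$ to $p$, and $T_u$ for the shortest-path tree of $G$ rooted at $u$.

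### Pieces and gates

A *piece* $H$ is a connected subgraph with $|H|\ge1$ edges. Its *boundary* $\partial H$ consists of its vertices that are incident to an edge not in $H$. Its other vertices are *interior*.

An $r$-division covers a planar graph by $O(n/r)$ regions, each with $O(r)$ vertices, of which $O(\sqrt r)$ are shared with other regions. Nested divisions of a triangulated plane graph can be computed in linear time [15]. Put $k=\lceil n^{1/5}\rceil$, and take nested $k^2$- and $k^4$-divisions of a triangulation of $G$. Assign each edge of $G$ to one smaller region containing it and to that region's parent. Then split the regions into connected components. We obtain two nested partitions of the edges:

- *small pieces* $P$, with $|P|=O(k^2)$, $|\partial P|=O(k)$ and $\sum_P|\partial P|=O(n/k)$;
- *large pieces* $Q$, with $|Q|=O(k^4)$, $|\partial Q|=O(k^2)$ and $\sum_Q|\partial Q|=O(n/k^2)$.

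Call a vertex $u$ *outside* $H$ if it is not interior to $H$. For such $u$ and $p\in V(H)$, let $\operatorname{gate}_H(u,p)$ be the last vertex of $\partial H$ on $\pi(u,p)$. If this gate is $x$, the rest of the path lies in $H$, so
$$d(u,p)=d(u,x)+d_H(x,p). \tag{1}$$
We use two facts.

**(G1)** Let $H,H'$ be edge-disjoint pieces, $p\in V(H)$, $u\in V(H')$ and $x=\operatorname{gate}_{H'}(p,u)$. Then $\operatorname{gate}_H(u,p)=\operatorname{gate}_H(x,p)$.

Indeed, $\pi(u,p)$ passes through $x$, and the vertices before $x$ are interior to $H'$.

**(G2)** Fix $p\in V(H)$. As $uv$ ranges over the edges not in $H$, the pair $(\operatorname{gate}_H(u,p),\operatorname{gate}_H(v,p))$ takes $O(|\partial H|)$ values.

Indeed, each such gate is the first boundary vertex on a path from $p$ in $T_p$. Distinct gates therefore root disjoint subtrees of $T_p$. Contracting these subtrees preserves planarity, so only $O(|\partial H|)$ pairs of them are adjacent.

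We run Dijkstra's algorithm from every boundary vertex $x$ of every piece, in total time $\tilde O(n^2/k)$. This gives all values $d(x,p)$ and $\operatorname{gate}_H(x,p)$.

### Dart orders

A *dart* $\delta=p\to q$ is an oriented edge, with tail $p$, head $q$ and reverse $\bar\delta$. A rooted spanning tree of a plane graph orders all darts by depth-first search. At each vertex, list its outgoing darts clockwise, starting just after the dart to its parent (anywhere, at the root). After listing a dart to a child, immediately process that child's subtree. This order has two standard properties.

**(D1)** The darts with tails in the subtree of a non-root vertex $q$ form an interval. It immediately follows the dart from the parent of $q$ to $q$.

**(D2)** For any subtree $C$, the darts with tails in $C$ appear, cyclically, in the order in which a walk around $C$ meets them.

## 3. Voronoi diagrams in a piece

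Fix a piece $H$. For each $x\in\partial H$, fix a shortest-path tree $S_x$ of $H$ rooted at $x$, with dart order $<_x$.

A *site* $x$ has a location in $\partial H$, also written $x$, and a weight $w_x$. Two sites may share a location. Site $x$ *beats* site $y$ at $p$ if $w_x+d_H(x,p)<w_y+d_H(y,p)$, with ties resolved by a priority order on the sites. By convention a site beats itself. Given a set $A$ of sites, the *owner* of $p$ is the site that beats all others at $p$. The *cell* $C_x$ is the set of vertices owned by $x$.

By the triangle inequality, if $y$ beats $x$ at $p$, then it does so at all descendants of $p$ in $S_x$. Thus $C_x$ is empty or is a subtree of $S_x$ containing the root.

Suppose $C_x\ne\emptyset$. An *exit dart* of $C_x$ has its tail in $C_x$ and its head elsewhere. Its *label* is the owner of its head. Cut the order $<_x$ just before each exit dart whose label differs from that of the previous exit dart. The resulting intervals are the *guard intervals* of $x$. The *guard* of an interval is the common label of its exit darts. If there are no exit darts at all, there is one interval, with guard $x$.

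The next lemma is known for sites on a face [11, 12]. We include the proof for arbitrary sites.

**Lemma 3.**

- (a) Let $p\to q$ lie in a guard interval of $x$ with guard $y$. Then $p\in C_x$ if and only if $x$ beats $y$ at $p$. In that case $q$ is owned by $x$ or $y$.
- (b) The diagram has $O(|A|)$ guard intervals in total.

*Proof.* (a) Suppose $p\notin C_x$. The tree path from $x$ to $p$ leaves $C_x$ by an exit dart. By (D1), no other exit dart lies between it and $p\to q$, so its label is $y$. Hence $y$ beats $x$ at its head, and therefore at $p$. If instead $p\in C_x$, then $x$ beats $y$ at $p$, and either $q\in C_x$ or $p\to q$ is an exit dart with label $y$.

(b) Contract every cell. The labels around $C_x$ contain no subsequence $y,z,y,z$ with $y\neq z$, since the two edges to $y$ would form a cycle separating the two edges to $z$. A sequence on $m$ symbols with no such subsequence has at most $2m-1$ runs. Now sum over the cells, whose adjacency graph is planar. ∎

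An *$xy$-dart*, for $x\ne y$, is a dart such that $x$ beats $y$ at its tail and $y$ beats $x$ at its head. By Lemma 3, the exit darts in an interval with guard $y\ne x$ are exactly its $xy$-darts.

For each ordered pair $x,y\in\partial H$, build a range tree on the darts. The coordinates of $\delta$ are its position in $<_x$, the position of $\bar\delta$ in $<_y$, and the values of $d_H(x,\cdot)-d_H(y,\cdot)$ at its two ends. This takes time $\tilde O(|H||\partial H|^2)$. For any weights, the following *two-site queries* then take time $\tilde O(1)$:

- Find the first or last $xy$-dart in an interval $J$ of $<_x$.
- Among the $xy$-darts in $J$, find the one whose reverse comes first after a given position in $<_y$.

The next lemma is a variant of the construction in [11]. We prove it because we need arbitrary site sets and weights, with no assumption on the faces of $H$.

**Lemma 4.** After $\tilde O(|H||\partial H|^2)$ preprocessing, the guard intervals of any set $A$ of $O(n)$ sites can be computed in time $|A|\,n^{o(1)}$. The owner of any vertex can then be found in time $n^{o(1)}$.

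*Proof.*

**Step 1: three sites.** Consider the diagram of $\{x,y,z\}$, with $C_x\neq\emptyset$. We show how to find, in time $\tilde O(1)$, the first exit dart of $C_x$ with label $z$ at or after a given position. Assume that $z$ owns its location, since otherwise $C_z=\emptyset$.

First we find the next exit dart with any label. If the current tail is not in $C_x$, use binary search to find its highest ancestor not in $C_x$, and skip that ancestor's subtree. From there, all tails lie in $C_x$ up to the first exit dart. That dart is therefore the first $xy$-dart or $xz$-dart.

If it does not exist or has label $z$, we are done. Otherwise call it $\delta_0$, and let $\delta_1,\delta_2,\dots$ be the later $xy$-darts. Let $D_x\supseteq C_x$ and $D_y\supseteq C_y$ be the cells in the diagram of $\{x,y\}$. For $j\ge1$, let $\Gamma_j$ be the cycle formed by $\delta_0$, $\delta_j$ and paths in the trees $D_x$ and $D_y$.

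By (D2), among the darts that have their tails in $D_x$ and are not on $\Gamma_j$, those between $\delta_0$ and $\delta_j$ lie on one side of $\Gamma_j$, and the rest lie on the other. Call the former the *near side*. It grows with $j$. The side of a dart with tail in $D_y$ is read off from $<_y$ in the same way.

Call $j\geq1$ *good* if $\delta_j$ goes from $C_x$ to $C_y$ and $z$ is not on the near side of $\Gamma_j$. This can be tested in constant time, given $\delta_j$. Also call $0$ good.

If $\delta_j$ goes from $C_x$ to $C_y$, then $\Gamma_j$ avoids the connected set $C_z$, so $C_z$ lies on one side of it. Hence, for good $j$, no dart with tail in $D_x$ between $\delta_0$ and $\delta_j$ touches $C_z$. It follows that all smaller indices are good, and that no exit dart with label $z$ occurs in this range.

Find the last good $j$ by binary search on positions, and take the next exit dart after $\delta_j$, if any. If its label is $z$, it is the answer. Otherwise it is some $\delta_h$ with $h$ not good. Then $C_z$ is on the near side of $\Gamma_h$, and no later exit dart has label $z$.

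**Step 2: one cell.** Suppose $x$ has a nonempty cell in the diagram of a set $Y$. We compute its guard intervals in time $\tilde O(|Y|)$.

Split $Y\setminus\{x\}$ into halves, recurse on each half together with $x$, and overlay the two lists of intervals. In an overlay interval with guards $y,z$, Lemma 3(a) shows that the exit darts and their labels are the same as in the diagram of $\{x,y,z\}$. Step 1, or a two-site query if a guard equals $x$, finds each change of label. By Lemma 3(b), the merge needs $O(|Y|)$ queries.

**Step 3: sampling.** We use Clarkson's method [16]. A *wedge* of a diagram is a triple $(x,y,J)$, where $J$ is a guard interval of $x$ with guard $y$. Its darts are those in $J$ whose tail is in $C_x$. The wedges partition the darts of $H$.

Say that a site $z\notin\{x,y\}$ *conflicts* with a triple $(x,y,J)$ if

1. $z$ beats $x$ at the tail of the first dart of $J$, or
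2. in the diagram of $\{x,y,z\}$, the interval $J$ contains an exit dart of the cell of $x$ with label $z$.

For a wedge, Step 1 tests this in time $\tilde O(1)$.

Let $(x,y,J)$ be a wedge of the diagram of a subset $A_0\subseteq A$. No site of $A_0$ conflicts with it. This follows from Lemma 3(a) and the fact that the first dart of $J$ has its tail in the cell of $x$.

On the other hand, suppose $z\notin\{x,y\}$ owns, in the diagram of $A$, an end of a dart $\delta$ of this wedge. Then $z$ conflicts with the wedge. If $x$ beats $z$ at the tail of $\delta$, then $\delta$ witnesses condition 2. Otherwise let $q$ be the highest ancestor of that tail at which $z$ beats $x$. If $q$ is the root, condition 1 holds. If not, the tree dart into $q$ is an exit dart with label $z$ in the three-site diagram. Either it lies in $J$, giving condition 2, or it precedes $J$, and (D1) gives condition 1.

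Let $s=2^{\lceil\sqrt{\log n}\rceil}$. Build a recursion tree in which sets of at most $s$ sites are leaves. For a larger set $A$, draw $s$ independent uniform sites, forming $A_0$. Compute the diagram of $A_0$ by Step 2. For each of its $O(s)$ wedges $(x,y,J)$, create a child containing $x$, $y$ and all conflicting sites of $A$. This takes time $\tilde O(s|A|)$.

There are only polynomially many triples $(x,y,J)$. So with high probability the sample hits the conflict set of every triple with at least $c|A|\log n/s$ conflicts. Every child therefore has $O(|A|\log n/s)$ sites. The depth is $O(\sqrt{\log n})$, and the total size grows by a factor $O(\log n)$ per level. The whole tree has size and construction time $|A|\,n^{o(1)}$.

Given a dart, descend the tree by always choosing the wedge that contains it. Each step takes time $\tilde O(s)$ and retains the true owners of both ends of the dart. Searching the leaf then answers an owner query. It also follows that the sites of any two adjacent cells occur together in a leaf.

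Finally, for each site $x$ that owns its location, apply Step 2 to the union $Y_x$ of the leaves containing $x$. The head of every true exit dart of $C_x$ keeps its owner in $Y_x$. Hence the cell of $x$, its exit darts and their labels are the same for $Y_x$ as for $A$. Also $\sum_x|Y_x|\le|A|\,n^{o(1)}$. ∎

For $u$ outside $H$, let $\mathrm{VD}_H(u)$ be the diagram with sites $\partial H$ and weights $d(u,x)$, where larger weights have priority. Every site minimizing $d(u,x)+d_H(x,p)$ lies on $\pi(u,p)$. Hence **the owner of $p$ is $\operatorname{gate}_H(u,p)$**. In particular, all vertices of $C_x$ other than $x$ are interior to $H$, and they have the same parents in $S_x$ as in $T_u$.

## 4. The overlay for split pairs

Throughout this section, fix an edge $f=bb'$ in a small piece $P$, and a large piece $Q$ not containing $P$. Define
$$g(p)=d(b,p)-d(b',p),$$
and, for $p\in V(Q)$,
$$\lambda(p)=\operatorname{gate}_P(p,b),\qquad \lambda'(p)=\operatorname{gate}_P(p,b').$$
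For an edge $e=aa'$ of $Q$, call $(e,f)$ **split** if $\lambda(a)\ne\lambda(a')$ and $\lambda'(a)\ne\lambda'(a')$.

The triangle inequality gives:

**(M)** The function $g$ does not decrease along a shortest path leaving $b$, nor along a shortest path heading to $b'$.

By (G1), $\lambda$ is constant on each cell of $\mathrm{VD}_Q(b)$, and its value at the site is precomputed. The same holds for $\lambda'$ and $\mathrm{VD}_Q(b')$.

In $\mathrm{VD}_Q(b)$, cut the guard intervals of each site $x$ also just before each of the at most three darts with tail $x$. Let $J$ be a resulting interval whose guard $y$ satisfies $\lambda(y)\ne\lambda(x)$. The exit darts in $J$, if there are any, form a **seam** of $b$, with *site* $x$. Define the seams of $b'$ in the same way, using $\lambda'$.

There are $O(|\partial Q|)$ seams. The seams of $b$ partition the darts of $Q$ whose ends have different values of $\lambda$, and likewise for $b'$.

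For a dart $\delta=p\to q$, put
$$g^+(\delta)=\max\{g(p),g(q)\},\qquad g^-(\delta)=\min\{g(p),g(q)\}.$$
The *range* of a seam of $b$ is the smallest closed interval containing its values of $g^+$. The range of a seam of $b'$ is defined using $g^-$.

The next lemma is related to the unimodality along bisectors used in [11].

**Lemma 5.** The endpoints of a seam's range are attained at its first and last darts. Every real number lies in the interior of $O(k)$ ranges.

*Proof.* Exchanging $b$ and $b'$ negates $g$, so it suffices to treat the seams of $b$.

For distinct values $u,v$ of $\lambda$, let $X_u,X_v$ be the subtrees of $T_b$ rooted at $u,v$. They are disjoint, so neither contains $b$. The *ladder* $(u,v)$ is the sequence $\delta_1,\dots,\delta_m$ of darts of $Q$ from $X_u$ to $X_v$, in the dart order of $T_b$. By (G2), only $O(k)$ ladders are nonempty. Each seam lies in one ladder. The lemma follows from two claims.

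**Claim 1: $g^+$ is monotone along each ladder.**

Let $R$ be the path from $u$ to $v$ in $T_b$. By (D2), the connections $R,\delta_1,\dots,\delta_m$ leave $X_u$ in this cyclic order. Together with $X_u$ and $X_v$ they bound faces $F_0,\dots,F_m$, numbered in the same order, where $F_0$ and $F_m$ are the two faces beside $R$.

Follow the tree path from the highest vertex of $R$ to $b$, and then the edge $f$. This curve starts at an inner point of $R$. Except possibly at its endpoint $b'$, it avoids $X_u$, $X_v$ and the ladder edges. Hence $b'$ lies in the closure of $F_0$ or of $F_m$. Assume the latter; the other case reverses the order.

Let $i<j$, and let $p$ be an end of $\delta_i$. The fundamental cycle of $\delta_j$ in $T_b$ has $\delta_i$ on one side and $F_m$ on the other. So $\pi(p,b')$ meets this cycle at a vertex $q$, possibly $p$ or $b'$. The vertex $q$ is an ancestor in $T_b$ of an end $p'$ of $\delta_j$. By (M),
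$$g(p)\le g(q)\le g(p').$$
Thus $g^+(\delta_i)\le g^+(\delta_j)$.

**Claim 2: a seam with site $x$, ordered by $<_x$, is a consecutive subsequence of its ladder.**

Let the seam have interval $J$, guard $y$ and ladder $(u,v)$. Assume it has at least two darts. Because of the extra cuts, their tails lie in the part $C$ of $C_x$ consisting of one child of $x$ and its descendants. The vertices of $C$ are interior to $Q$ and have the same parents in $S_x$ and $T_b$. So the darts with tails in $C$ have the same relative order for both trees.

Between two darts of the seam, the traversal of $T_b$ cannot leave $C$. If it returned to $x$, it would never re-enter $C$. If it went to a child not in $C$, it would use an exit dart in $J$. The head of that dart would lie in $C_y\subseteq X_v$, although a child of a vertex of $X_u$ lies in $X_u$.

Every ladder dart between two darts of the seam thus has its tail in $C$ and lies in $J$. Its head is in $X_v$, so it is an exit dart and belongs to the seam. ∎

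**Lemma 6.** In time $k\,|\partial Q|\,n^{o(1)}$ one can compute two lists of pairs $(\sigma,\sigma')$, where $\sigma$ is a seam of $b$ and $\sigma'$ is a seam of $b'$, with the following property. Let $\delta=a\to a'$ be a dart of $Q$ such that $(aa',f)$ is split.

1. If $g(a)<g(a')$, the first list contains the pair with $\delta\in\sigma$ and $\bar\delta\in\sigma'$.
2. If $g(a)=g(a')$, the second list contains the pair with $\delta\in\sigma\cap\sigma'$.

In each pair of the second list, the two seams have the same site.

*Proof.* Compute both diagrams by Lemma 4, and find the first and last dart of each seam. Owner queries and (1) give $g$ at their ends. By Lemma 5 we now know all ranges. Put $N=|\partial Q|$.

**The second list.** Suppose $g(a)=g(a')$, that is,
$$d(b,a)+d(b',a')=d(b,a')+d(b',a).$$
By (U), the union $\pi(b,a)\cup\pi(b',a')$ contains $\pi(b,a')$. Hence $\pi(b,a)$ and $\pi(b',a')$ share a vertex $c$. Exchanging their final parts at $c$ preserves total length, so all four shortest paths pass through $c$.

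Since $\lambda(a)\neq\lambda(a')$, the common prefix $\pi(b,c)$ contains no vertex of $\partial P$. So $c$ is interior to $P$ and is not in $Q$. It follows that
$$\operatorname{gate}_Q(b,a)=\operatorname{gate}_Q(c,a)=\operatorname{gate}_Q(b',a).$$
Thus the two seams containing $\delta$ have the same site $x$ and overlapping intervals in $<_x$. Merging the interval lists at each site produces all $O(N)$ such pairs.

**The first list.** The endpoints of the ranges divide the real line into $O(N)$ *atoms*: the endpoints themselves and the open intervals between them. By Lemma 5, each open atom lies in $O(k)$ ranges. A range contains one more point atom than open atoms. Hence there are $O(kN)$ incidences between ranges and atoms.

Suppose $g(a)<g(a')$, $\delta\in\sigma$ and $\bar\delta\in\sigma'$. Then
$$g(a')\in\operatorname{range}(\sigma),\qquad g(a)\in\operatorname{range}(\sigma'). \tag{2}$$

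If $g(a)$ and $g(a')$ lie in the same atom, that atom is open and both ranges contain it. We list, by a sweep, all pairs whose ranges share an open atom. There are $O(kN)$ of them, because the first open atom of one of the two ranges must lie in the other.

For the remaining case, build a balanced binary tree whose leaves are the atoms in order. For an internal node $\nu$, let $\Sigma_\nu$ be the set of seams whose ranges contain an atom below $\nu$. The incidence bound gives
$$\sum_\nu|\Sigma_\nu|=\tilde O(kN). \tag{3}$$
The atoms below the two children of $\nu$ are separated at a range endpoint $\theta$, whose point atom belongs to one of the children. Using Lemma 4, build an auxiliary diagram on $Q$ with the following sites:

- a *red* site $x$ of weight $d(b,x)$, for each $x$ that is the site of a seam of $b$ in $\Sigma_\nu$;
- a *blue* site $z$ of weight $d(b',z)+\theta$, for each $z$ that is the site of a seam of $b'$ in $\Sigma_\nu$.

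Keep the old priorities within each colour. Red has priority over blue if $\theta$ belongs to the left child, and blue has priority otherwise.

Now let $\nu$ be the lowest common ancestor of the atoms of $g(a)$ and $g(a')$. By (2), both $\sigma$ and $\sigma'$ belong to $\Sigma_\nu$. Let $x$ and $z$ be their sites.

At $a$, the best red site is $x$, with value $d(b,a)$. Every blue site has value at least $d(b',a)+\theta$ there. Since $g(a)$ lies below the left child, either $g(a)<\theta$, or $g(a)=\theta$ and red wins ties. So red $x$ owns $a$. Symmetrically, blue $z$ owns $a'$. Thus **$\delta$ joins the cells of red $x$ and blue $z$ in the auxiliary diagram.**

It remains to recover the seams from this diagram. Cut the guard intervals of each site at the ends of the intervals of its seams in $\Sigma_\nu$, using seams of $b$ for red sites and seams of $b'$ for blue sites. There are still $O(|\Sigma_\nu|)$ intervals. *Link* a red interval $I$ to a blue interval $I'$ if the reverse of some exit dart in $I$ is an exit dart in $I'$.

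The graph of links is planar. To see this, contract each cell and delete loops. By (D2), the exit darts in each interval are consecutive around the contracted cell. We can therefore split that vertex into one vertex per interval without creating crossings. So there are $O(|\Sigma_\nu|)$ links.

We can list the links in time $\tilde O(|\Sigma_\nu|)$. For an interval $I$ of a red site $x$ with blue guard $z$, find the $xz$-dart in $I$ whose reverse is first in $<_z$. Report the interval $I'$ containing that reverse, and repeat from the end of $I'$.

Each refined interval lies within the interval of at most one seam of its site and colour. So each link names at most one pair of seams, which we add to the list. The dart $\delta$ gives a link naming $(\sigma,\sigma')$.

Do this at every node and remove duplicates. Lemma 4 and (3) give the time bound. ∎

## 5. Proof of Theorem 2

For a piece $H$ and a tuple $t=(x,y,x',y')$ of its boundary vertices, give each dart $\delta=p\to q$ of $H$ these coordinates:

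- the position of $\delta$ in $<_x$, and that of $\bar\delta$ in $<_{y'}$;
- the values of $d_H(x,\cdot)-d_H(y,\cdot)$ and of $d_H(x',\cdot)-d_H(y',\cdot)$ at $p$ and at $q$;
- the value $d_H(x,p)-d_H(x',p)-d_H(y,q)+d_H(y',q)$;
- a bit recording whether $\delta$ agrees with a fixed reference orientation of its edge.

We divide the ordered pairs $(e,f)$ into three disjoint classes.

### Class 1: both edges lie in the same large piece

For each large piece $Q$ and each $p\in V(Q)$, run Dijkstra's algorithm inside $Q$. Start with value $0$ at $p$ and value $d(p,x)$ at each $x\in\partial Q$. This gives all distances in $G$ between vertices of $Q$. Make each pair of edges its own block. The total cost is $\tilde O(nk^4)$.

### Class 2: different large pieces, not split

For each small piece $P$ and each tuple $(x,y,x,y')$, build a range tree on all darts of $P$. The total cost is $\tilde O(nk^3)$.

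Fix $e=aa'$ and a small piece $P$ in another large piece. An edge $f$ of $P$ forms a non-split pair with $e$ exactly when it has an orientation $b\to b'$ with
$$\operatorname{gate}_P(a,b)=\operatorname{gate}_P(a',b).$$

Compute $\mathrm{VD}_P(a)$ and $\mathrm{VD}_P(a')$. For each site $x$, overlay its two lists of guard intervals. This gives $O(|\partial P|)$ intervals in total.

Consider one of them, with guards $y$ and $y'$. By Lemma 3(a), two comparisons decide whether both gates of a dart's tail equal $x$. Two more then determine the two gates of its head. So the qualifying darts form at most four boxes for the tuple $(x,y,x,y')$, and all four gates are constant on each box.

If the two head gates of a box also agree, its edges qualify in both orientations. In such boxes keep only the reference orientation. Every pair in this class is now covered exactly once.

Summing over $e$ and $P$, the cost is $(n^2/k)\,n^{o(1)}$.

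### Class 3: split pairs

For each edge $f=bb'$ and each large piece $Q$ not containing it, apply Lemma 6. For a pair in the first list, take the set
$$\{\delta=p\to q:\ \delta\in\sigma,\ \bar\delta\in\sigma',\ g(p)<g(q)\}.$$
For a pair in the second list, take the set
$$\{\delta=p\to q:\ \delta\in\sigma\cap\sigma',\ g(p)=g(q),\ \delta\text{ has the reference orientation}\}.$$
These sets cover each split pair exactly once, and no other pairs.

On each set, the two seams determine all four gates:
$$x=\operatorname{gate}_Q(b,p),\quad y=\operatorname{gate}_Q(b,q),\quad x'=\operatorname{gate}_Q(b',p),\quad y'=\operatorname{gate}_Q(b',q).$$
Each set is a box for $t=(x,y,x',y')$. Indeed, membership in a seam is an interval condition together with two comparisons, and $x'=x$ for the second list. By (1), $g(p)-g(q)$ is a known constant plus the coordinate in the third item above.

Finding and querying these boxes costs
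$$n\cdot k\cdot\sum_Q|\partial Q|\cdot n^{o(1)}=(n^2/k)\,n^{o(1)}.$$

We must still build their range trees. Storing every dart for every tuple would be too expensive. For $p\in V(Q)$, define
$$N(p)=\{(x,x):x\in\partial Q\}\ \cup\ \{(\operatorname{gate}_Q(u,p),\operatorname{gate}_Q(v,p)):u\to v\text{ is a dart not in }Q\}.$$
Store $p\to q$ for the tuple $(x,y,x',y')$ only if $(x,x')\in N(p)$ and $(y,y')\in N(q)$. Every dart in a queried box meets this condition, because of the edge $f$. By (G2), $|N(p)|=O(k^2)$. So each dart is stored $O(k^4)$ times, and all these range trees cost $\tilde O(nk^4)$.

To compute $N(p)$, build $\mathrm{VD}_{Q'}(p)$ for every other large piece $Q'$. By (G1), the off-diagonal pairs of $N(p)$ are exactly the off-diagonal pairs $(\operatorname{gate}_Q(z,p),\operatorname{gate}_Q(z',p))$, where $z,z'$ have adjacent cells in one of these diagrams. The adjacencies are read off from the guards. Over all $Q$ and $p$, this costs $(n^2/k^2)\,n^{o(1)}$.

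### Forming the blocks

In classes 2 and 3, each query pairs one edge with a box on which the four gates are constant. Decompose the box into canonical sets. Then group the query edges that received the same canonical set with the same four gates. By (1), each group forms a block with its canonical set.

A canonical set occurs with at most four choices of gates. Hence the total size of the blocks, like the running time, is
$$\left(n^2/k+nk^4\right)n^{o(1)}=n^{9/5+o(1)}. \qquad ∎$$

## 6. Proof of Theorem 1

We evaluate each block in time near-linear in its size, following the treatment of edge pairs in [7, 8].

Pairs $(e,e)$ form singleton blocks and take constant time each. Two points separated by length $t$ along $e=a_0a_1$ are at distance $\min\{t,\ \ell(e)-t+d(a_0,a_1)\}$.

For distinct edges $e=a_0a_1$ and $f=b_0b_1$, write $d_{ij}=d(a_i,b_j)$. The points at positions $s$ on $e$ and $t$ on $f$ are at distance
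$$\min\{s+t+d_{00},\ \ s+\ell(f)-t+d_{01},\ \ \ell(e)-s+t+d_{10},\ \ \ell(e)-s+\ell(f)-t+d_{11}\}. \tag{4}$$

**(a) Diameter.** For $p\in e$, the largest distance from $p$ to $f$ is $\tfrac12\big(\ell(f)+d(p,b_0)+d(p,b_1)\big)$. As a function of $s$, each $d(p,b_j)=\min\{s+d_{0j},\ \ell(e)-s+d_{1j}\}$ has its peak in $[0,\ell(e)]$. Their sum is maximal between the two peaks. This gives the known formula [8]
$$\max_{p\in e,\,q\in f}d(p,q)=\tfrac12\big(\ell(e)+\ell(f)+\min\{d_{00}+d_{11},\ d_{01}+d_{10}\}\big).$$

In a block $(A,B)$, sort $B$ by $\beta_{00}+\beta_{11}-\beta_{01}-\beta_{10}$. For each $e\in A$, the first term of the minimum applies on a prefix of $B$, and the second on the remaining suffix. Binary search with prefix and suffix maxima finds the best $f$. The best pair of edges yields a diametral pair of points in constant time.

**(b), (c) Mean distance and distribution.** Let $v=(\ell(e),\ell(f),d_{00},d_{01},d_{10},d_{11},D)$. In the $(s,t)$-plane, consider the lines bounding $[0,\ell(e)]\times[0,\ell(f)]$, the lines where two terms of (4) agree, and the lines where one term equals $D$.

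These lines have fixed directions, and their offsets are linear in $v$. The combinatorial type of their arrangement is therefore determined by the signs of a fixed finite list of linear forms in $v$. For each type, the vertices of the arrangement depend linearly on $v$. Hence, for each type, both the integral of (4) over the rectangle and the area where (4) is at most $D$ are polynomials in $v$ of degree at most 3.

On a block, $v=v_A(e)+v_B(f)$. For fixed $e$, each sign pattern is a box condition on the values of the linear forms at $v_B(f)$. Build a range tree on $B$ with these coordinates. For each canonical set, store the sums of all monomials of degree at most 3 in $v_B(f)$. The total contribution of $e$ to the block can then be computed in time $\tilde O(1)$.

Summing over all blocks proves (c). Dividing the total integral by the square of the total length proves (b).

**Shortcuts.** Subdivide $G$ at the set $Z$ of shortcut endpoints, and apply Theorem 2 to the resulting planar graph. Let $d^+$ be the distance in the augmented network. Run Dijkstra's algorithm in that network from each $z\in Z$. For vertices $a,b$,
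$$d^+(a,b)=\min\Big\{d(a,b),\ \min_{z\in Z}\big(d^+(a,z)+d^+(z,b)\big)\Big\}.$$

On a block, each of these constantly many candidates is a function of $e$ plus a function of $f$. For fixed $e$, specifying the first minimizing candidate for each of the four endpoint distances is a box condition on $f$, in constant dimension. A range tree therefore splits the block into blocks for $d^+$, increasing its size by a polylogarithmic factor.

The $O(n)$ pairs that involve a shortcut become singleton blocks. The evaluation above does not use planarity, so it applies to these blocks as well. ∎

## 7. Remaining questions

Theorem 1 evaluates any fixed number of given shortcuts on a planar network in truly subquadratic time. It does not choose the best shortcuts. Also, the exponent $9/5$ is not claimed to be optimal. It would be interesting to match the $\tilde O(n^{3/2})$ bound for the vertex diameter, and to remove the randomization.
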